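\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\calo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Max}{\mathop{\underline{\mathrm{Max}}}\nolimits}

\title[Balls of arcs and stratification]{Balls of arcs and the
stratification of singularities in positive characteristic.}
\author{Claude}
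\date{Autonomous unpublished manuscript}
\keywords{Rees algebras. Elimination. Arcs.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bravo and Villamayor that extends
the function of constructive resolution to perfect fields, and of the
accompanying reduction to the monomial case. We extend Hironaka's order
function from points to balls of arcs, and this replaces both the
comparison of elimination algebras and the Finite Presentation Theorem.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction.}

In characteristic zero, the centers of a resolution of singularities can be
read from an upper semi-continuous function \cite{V89}. Its coordinates are
found one at a time, by restricting the problem to a smooth hypersurface of
maximal contact. In positive characteristic there may be no such
hypersurface. In \cite{V08} Villamayor uses projections instead of
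restrictions and, drawing on joint work with Bravo \cite{BV}, extends the
function to all characteristics. The extended function has smooth level
sets, and repeated blow-ups at its maximum locus lead to a resolution or to
a monomial elimination algebra. Our purpose is to give a short proof of
these two statements (Theorem \ref{main} and Proposition \ref{seq}).

The difficulty is to show that nothing depends on the projections. In
\cite{V08} two substantial theorems take care of this. The first, from
\cite{BV}, says that the order of an elimination algebra is independent of
the projection. The second is Hironaka's Finite Presentation Theorem
(\cite{Hi}; see \cite{BGV} for an algebraic proof). It applies to the
algebra needed for the next step of the induction, which at first is well
defined only up to weak equivalence.

Here one dimension count does the work of both theorems. We regard a Rees
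algebra as a function on arcs, and call a ball of radius $\rho$
\emph{admissible} if the function is at least $\rho$ on it. By Taylor's
formula, the function of a Diff-algebra is determined by its admissible
balls. Eliminating $e$ variables amounts to taking the supremum along the
fibers of a projection. The minimum of this supremum on an admissible ball
$B$ is the largest $\lambda$ such that the arcs of value at least $\lambda$
fill a set of codimension at most $e$ in the reduction of $B$ (Theorem
\ref{order}). No projection appears in this description. The balls around
constant arcs give the independence of the order, and the remaining balls
give the independence of the next algebra. Weak equivalence, universal
elimination algebras and the theory of the $\tau$-invariant are not needed.

Sections 1 and 2 translate Rees algebras and Diff-algebras into the
language of balls. Section 3 treats elimination. Section 4 contains the
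dimension count and the inductive step, and in Section 5 we assemble the
function. Apart from standard commutative algebra, the only result taken
for granted in the construction is the combinatorial resolution of a
monomial ideal.

The function and the plan of the induction are not new. The satellite
functions and the algebras attached to them come from \cite{V89,EV,V08},
the use of characteristic polynomials in elimination comes from \cite{V07},
and Lemma \ref{giraud} is a form of Giraud's Lemma \cite{Gi}. The closest
precedent for Theorem \ref{order} is due to Bravo, Encinas and
Pascual-Escudero \cite{BEP}. Using elimination algebras, they read the
order function attached to the maximum multiplicity of a variety from its
arcs. Lemma \ref{sat} is akin to their persistence of an arc, and so to
Hironaka's trick. Balls and their reductions are standard in
non-archimedean geometry, and are used for other stratifications in
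\cite{BH}.

Kawanoue and Matsuki \cite{KM1,KM2} obtain a different invariant, and a
different monomial case, from leading generator systems. For recent
announcements on resolution itself in positive characteristic see
\cite{PS}; they play no role here.

\section{Rees algebras, arcs and balls.}

\begin{parrafo}
Unless otherwise stated $k$ is algebraically closed, $V$ is a smooth
$k$-scheme of finite type and pure dimension $d$, and points are closed
points. A function is \emph{upper semi-continuous} if it takes finitely
many values and the sets $\{g\geq\alpha\}$ are closed. It then extends
uniquely to the non-closed points. We write $\Max g$ for the set where it
is largest.

A \emph{Rees algebra} is a graded $\calo_V$-subalgebra
$\G=\bigoplus I_nW^n$ of $\calo_V[W]$, locally generated by finitely many
elements $f_iW^{n_i}$ with $n_i\geq1$. If $\nu_x$ denotes the order at $x$,
\[
\Sing\G=\{x:\nu_x(f_i)\geq n_i\text{ for all }i\}.
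\]
The algebra generated by $\G$ and $\F$ is $\G\odot\F$, and a \emph{couple}
$(J,N)$ stands for $\calo_V[JW^N]$. We write $\G=0$ if $I_n=0$ for all
$n\geq 1$.

Let $E$ be a finite family of smooth hypersurfaces with normal crossings. A
blow-up $\pi:V_1\to V$ is \emph{permissible} for $(\G,E)$ if its center $Y$
is smooth, lies in $\Sing\G$, and has normal crossings with $E$. Then
$I_n\subset I(Y)^n$. With $H=\pi^{-1}(Y)$, the \emph{transform} of $\G$ is
$\G_1=\bigoplus I(H)^{-n}I_nW^n$, and $E_1$ consists of $H$ and the strict
transforms of the members of $E$.
\end{parrafo}

\begin{parrafo}\label{arcs}{\bf Arcs.}
Let $K=k((\eps^{\Q}))$ be the field of Hahn series. It is algebraically
closed and complete for its valuation $v$, with value group $\Q$ and
residue field $k$. Let $K^\circ$ be the valuation ring and $\m$ its maximal
ideal. The letter $\rho$ will always denote a positive rational number.

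An \emph{arc at} $x$ is a local $k$-homomorphism
$a:\calo_{V,x}\to K^\circ$, written $f\mapsto f(a)$. A regular system of
parameters identifies the arcs at $x$ with $\m^d$, the constant arc being
$0$. The number $v(a-a')=\min_jv(a_j-a'_j)$ does not depend on the
parameters. An \'etale map identifies the arcs at a point with those at its
image, and preserves these numbers. For an ideal $J$ and a Rees algebra
$\G$ set
\[
J(a)=\min_{f\in J}v(f(a)),\qquad
\G(a)=\min_{n\geq1}\frac{I_n(a)}{n}=\min_i\frac{v(f_i(a))}{n_i}.
\]
For a hypersurface set $H(a)=I(H)(a)$, and extend this linearly to
effective $\Q$-divisors. Clearly $(\G\odot\F)(a)=\min\{\G(a),\F(a)\}$, and
$\G(a)\geq v(a)$ for arcs at points of $\Sing\G$. For a permissible
blow-up,
\begin{equation}\label{transf}
\G_1(a)=\G(\pi a)-H(a)\qquad\text{if }H(a)<\infty .
\end{equation}
Arcs inside a hypersurface can be handled by \emph{perturbation}: the
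condition $\G(a)\geq\rho$ is unaffected if $a$ is replaced by an arc $a'$
with $v(a-a')\geq\rho\max n_i$.

Two algebras are \emph{equivalent} if they define the same function on
arcs. This holds if they have the same integral closure, and it is
preserved by transforms. If $N$ is a common multiple of the $n_i$, then
$\G$ is equivalent to $(I_N,N)$.
\end{parrafo}

\begin{parrafo}{\bf Balls.}
For an arc $a$ at $x$, the \emph{ball of radius} $\rho$ is the set of arcs
at $x$
\[
B=B(a,\rho)=\{a':v(a'-a)\geq\rho\}=a+\eps^\rho(K^\circ)^d.
\]
Thus a larger radius means a smaller ball, and every arc of $B$ is a
center. The \emph{reduction} $\overline B$ is the quotient of $B$ by the
relation $v(a'-a'')>\rho$. Sending $a+\eps^\rho u$ to $u\bmod\m$ identifies
it with $k^d$. Another choice of center or parameters changes this by an
affine map, so $\overline B$ has a well defined Zariski topology. We write
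$J(B)$, $H(B)$ and $\G(B)$ for the minima on $B$, and $B_x$ for the ball of
radius $1$ around the constant arc at $x$.

Let $\Delta^\alpha$ be the differential operators defined by
$f(u+T)=\sum\Delta^\alpha f(u)T^\alpha$.
\end{parrafo}

\begin{lemma}\label{gauss}
Let $0\neq f\in\calo_{V,x}$. The minimum of $v(f)$ on $B=B(a,\rho)$ is
\[
\mu=\min_\alpha\{v(\Delta^\alpha f(a))+|\alpha|\rho\}.
\]
It is attained exactly at the arcs whose class in $\overline B$ is not a
zero of a certain non-zero polynomial. Moreover $\mu\leq\rho\,\nu_x(f)$,
with equality if $a$ is constant.
\end{lemma}

\begin{proof}
We have
$f(a+\eps^\rho u)=\sum\Delta^\alpha f(a)\eps^{|\alpha|\rho}u^\alpha$, and
the values of the coefficients tend to infinity. Some $\Delta^\alpha f$
with $|\alpha|=\nu_x(f)$ is a unit, and those with smaller $|\alpha|$
vanish at $x$. This gives the last assertion. Dividing the series by
$\eps^\mu$ and reducing modulo $\m$ gives the polynomial.
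\end{proof}

In particular, finitely many functions attain their minima on $B$ at a
common arc, which can be chosen outside any given hypersurface. Hence
$(JJ')(B)=J(B)+J'(B)$.

\begin{lemma}\label{glue}
A function on the arcs of $V$ that is defined by a Rees algebra \'etale
locally is defined by a Rees algebra on $V$.
\end{lemma}

\begin{proof}
Take a finite \'etale cover on which the function is defined by couples
$(J_i,N)$, with the same $N$. The integral closure of an ideal $J$ consists
of the $f$ with $v(f(a))\geq J(a)$ for all arcs $a$, and it commutes with
\'etale pull-back. (Both facts follow from its description by the
normalized blow-up; see \cite{HS}.) So the integral closures of the $J_i$
agree on overlaps and descend to an ideal $J$ on $V$. Take $(J,N)$.
\end{proof}

\section{Diff-algebras and admissible balls.}

A Rees algebra is a \emph{Diff-algebra} if differential operators of order
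at most $r$ map $I_n$ into $I_{n-r}$, for all $r\leq n$. By the Leibniz
rule, the smallest Diff-algebra $G(\G)$ containing $\G$ is locally
generated by the elements $\Delta^\alpha(f_i)W^m$ with
$1\leq m\leq n_i-|\alpha|$.

\begin{definition}
A ball $B$ of radius $\rho$ is \emph{admissible} for $\G$ if
$\G(B)\geq\rho$.
\end{definition}

By Lemma \ref{gauss}, admissible balls occur only at points of $\Sing\G$,
and $B_x$ is admissible for every such point $x$.

\begin{lemma}\label{sat}
$G(\G)(a)\geq\rho$ if and only if $B(a,\rho)$ is admissible for $\G$.
\end{lemma}

\begin{proof}
Both conditions say that $v(\Delta^\alpha f_i(a))\geq(n_i-|\alpha|)\rho$
for all $i$ and $\alpha$.
\end{proof}

So $\G$ and $G(\G)$ have the same admissible balls, and these determine
$G(\G)$ up to equivalence. For a Diff-algebra, the set
$\{a:\G(a)\geq\rho\}$ is a union of balls of radius $\rho$.

\begin{lemma}\label{giraud}
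If $\G$ and $\F$ have the same admissible balls, so do their transforms by
a permissible blow-up.
\end{lemma}

\begin{proof}
Let $B_1$ be a ball of radius $\rho$, admissible for $\G_1$, at a point
$x_1$. We may assume $x_1\in H$. Choose parameters $u$ at $\pi(x_1)$ such
that $I(Y)=(u_1,\dots,u_c)$ and
$u_1,u_2/u_1,\dots,u_c/u_1,u_{c+1},\dots,u_d$ are parameters at $x_1$.

Take $a\in B_1$ with $\eta=H(a)<\infty$. If the $u_j(a)$ are changed by
terms of value at least $\rho+\eta$, then $u_1$ keeps the value $\eta$, and
the quotients $u_j/u_1$, $j\leq c$, change by terms of value at least
$\rho$. So every arc of $B(\pi a,\rho+\eta)$ lifts to an arc of $B_1$ on
which $H$ has value $\eta$. By (\ref{transf}) the ball
$B(\pi a,\rho+\eta)$ is admissible for $\G$, hence for $\F$, and therefore
$\F_1(a)\geq\rho$. The minimum $\F_1(B_1)$ is attained at some such $a$, so
$B_1$ is admissible for $\F_1$.
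\end{proof}

\section{Projections and elimination.}

\begin{parrafo}\label{shrink}
Let $U$ be \'etale over $V$, and let $\beta:U\to U'$ be a smooth morphism
of relative dimension $e$ to a smooth scheme. At $x\in U$ we use parameters
$z_1,\dots,z_e$, $y_1,\dots,y_{d-e}$, where the $y_j$ are parameters at
$\beta(x)$. An arc at $x$ is then a pair $(z,b)$, with $z\in\m^e$ and $b$
an arc at $\beta(x)$. Set
\[
S_\rho(b)=\{z\in\m^e:\G(z,b)\geq\rho\}.
\]
To \emph{shrink} is to replace $U'$ and $U$ by compatible \'etale
neighborhoods of $\beta(x)$ and $x$. We use the following standard fact
\cite[18.12.1]{EGA}. If $X\subset U$ is a closed subscheme and $x$ is
isolated in its fiber in $X$, then after shrinking $X\to U'$ is finite and
$x$ is its only point over $\beta(x)$.
\end{parrafo}

\begin{definition}\label{chart}
An \emph{$e$-chart} for $(\G,E)$ is a morphism $\beta$ as above, together
with a Rees algebra $\R$ on $U'$, with two properties. On $U$, the members
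of $E$ are pull-backs of hypersurfaces of $U'$ (possibly empty). And at
every point of $\Sing\G$ in $U$, for all $b$ and $\rho$,
\begin{equation}\label{E}
S_\rho(b)\text{ is a ball of radius $\rho$ if $\R(b)\geq\rho$, and is empty
otherwise.}
\end{equation}
We say that $(\G,E)$ \emph{has $e$-charts} if such charts cover $\Sing\G$.
\end{definition}

The identity, with $\R=\G$, is a $0$-chart. In any chart
$\R(b)=\sup_z\G(z,b)\geq v(b)$, so $\beta(\Sing\G)\subset\Sing\R$. Since
$0\in S_\rho(0)$ for all $\rho$, we also have
\begin{equation}\label{T}
\G(z,0)=v(z)\qquad\text{for all }z\in\m^e.
\end{equation}
When (\ref{T}) holds we call $\beta$ \emph{transversal} to $\G$ at $x$. It
means that the cone defined by the degree $n_i$ parts of the $f_i$ meets
$\ker d\beta_x$ only at the origin. So an algebra with $e$-charts has
$\tau\geq e$, that is, it is of codimensional type $e$ in the terminology
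of \cite{V08}.

\begin{proposition}\label{elim}
Let $\G$ be a Diff-algebra, and let $\beta$ be transversal to $\G$ at
$x\in\Sing\G$. After shrinking, there is an algebra $\R$ on $U'$ such that
\textup{(\ref{E})} holds at all points of $\Sing\G$ in $U$.
\end{proposition}

\begin{proof}
Suppose first that $e=1$. Since $\G(\eps,0)=1$, some generator $hW^q$ has
order exactly $q$ on the fiber through $x$. Shrink so that $X=\{h=0\}$ is
finite over a connected $U'$, with $x$ the only point over $\beta(x)$. As
$X$ is Cohen--Macaulay, it is flat over $U'$, of degree $q$. For each
generator $f_iW^{n_i}$ let $T^q+c_{i1}T^{q-1}+\dots+c_{iq}$ be the
characteristic polynomial of multiplication by $f_i$ on $\beta_*\calo_X$.
Let $\R$ be generated by the $c_{ij}W^{jn_i}$.

Let $x'\in\Sing\G$. As $\nu_{x'}(h)\geq q$, the fiber of $X$ has length at
least $q$ at $x'$. So it has length exactly $q$ there and has no other
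point. By Weierstrass preparation, for any arc $b$ at $\beta(x')$,
\[
h(z,b)=(\text{unit})\cdot(z-\zeta_1)\cdots(z-\zeta_q),\qquad\zeta_l\in\m .
\]
The roots of the $i$-th characteristic polynomial at $b$ are the
$f_i(\zeta_l,b)$. By the Newton polygon, their least value is
$\min_jv(c_{ij}(b))/j$. Hence
\[
\R(b)=\min_l\G(\zeta_l,b).
\]
If $\R(b)\geq\rho$, then $\zeta_1\in S_\rho(b)$. Conversely, let
$z\in S_\rho(b)$. By Lemma \ref{sat} the whole ball of radius $\rho$ around
$z$ lies in $S_\rho(b)$. So for general $u\in k$,
\[
q\rho\leq v(h(z+\eps^\rho u,b))=\sum_{l=1}^q\min\{\rho,v(z-\zeta_l)\}.
\]
This forces every $\zeta_l$ into that ball. Therefore $S_\rho(b)$ is the
ball of radius $\rho$ around $\zeta_1$, and $\R(b)\geq\rho$.

For $e>1$, apply this case to $\beta'=(z_2,\dots,z_e,\beta)$ and call the
resulting algebra $\R'$. At points of $\beta'(\Sing\G)$, the set
$\{\R'\geq\rho\}$ is the image of $\{\G\geq\rho\}$, so it is a non-empty
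union of balls of radius $\rho$. By Lemma \ref{sat}, these points are
singular for $\R'$ and we may replace $\R'$ by $G(\R')$. Also
\[
\R'(z_2,\dots,z_e,0)=\sup_{z_1}v(z_1,\dots,z_e)=v(z_2,\dots,z_e).
\]
So induction on $e$ applies to $\R'$, and gives $\R$. Now $S_\rho(b)$ is a
union of balls of radius $\rho$. Its projection to the coordinates
$z_2,\dots,z_e$ is one such ball if $\R(b)\geq\rho$, and is empty
otherwise. Each non-empty fiber of this projection is also one such ball.
This proves (\ref{E}).
\end{proof}

\begin{proposition}\label{blow}
Let $(\beta,\R)$ be an $e$-chart for $(\G,E)$, and let $x\in U$ lie on a
permissible center $Y$. After shrinking:

\textup{1)} $\beta$ maps $Y$ isomorphically onto a closed subscheme
$Y'\subset\Sing\R$.

\textup{2)} Let $U'_1$ be the blow-up of $U'$ at $Y'$. Let $U_1$ be the
blow-up of $U$ at $Y$ with the strict transform of $\beta^{-1}(Y')$
removed. Then $U_1$ contains all points of $\Sing\G_1$ over $Y$, and the
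induced map $\beta_1:U_1\to U'_1$, with the transform $\R_1$, is an
$e$-chart for $(\G_1,E_1)$.

In particular, if $Y$ has codimension $e$, no point of $\Sing\G_1$ lies
over $Y$.
\end{proposition}

\begin{proof}
1) We have $I(Y)(z,0)\leq\G(z,0)=v(z)$ for all $z$. So near $x$ the scheme
$Y$ meets the fiber in a reduced point. Apply \ref{shrink} and Nakayama's
Lemma.

2) By 1) we may assume that $I(Y')=(y_1,\dots,y_c)$ and
$I(Y)=(z,y_1,\dots,y_c)$. Then $U_1$ is the union of the $y_j$-charts of
the blow-up. On the $y_1$-chart, $\beta_1$ is smooth with fiber coordinates
$z/y_1$, and the members of $E_1$ are pulled back from $U'_1$.

A point over $Y$ outside $U_1$ is a normal direction $[z_0:0]$, with
$0\neq z_0\in k^e$. The arc $(\eps z_0,0)$ lifts to an arc at this point,
on which $\G_1$ has value $1-1=0$. So the point is not singular.

It remains to check (\ref{E}) at a point $x_1\in\Sing\G_1$ over $Y$, say in
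the $y_1$-chart. Subtracting constant multiples of $y_1$ from the $z_i$, we
may assume that $z/y_1$ vanishes at $x_1$. Let $\tilde b$ be an arc at
$\beta_1(x_1)$, with image $b$ in $U'$. For a given $\rho$ we may assume,
by perturbation, that $\eta=v(y_1(b))$ is finite. By (\ref{transf}), the
set to be examined is
\[
\m^e\cap y_1(b)^{-1}S_{\rho+\eta}(b).
\]
Since $\G_1(0,\tilde b)>0$, we have $0\in S_{\delta+\eta}(b)$ for some
$0<\delta\leq\rho$. Then
$S_{\rho+\eta}(b)\subset S_{\delta+\eta}(b)\subset y_1(b)\m^e$, so the
intersection with $\m^e$ can be omitted. The set is therefore a ball of
radius $\rho$ if $\R_1(\tilde b)=\R(b)-\eta\geq\rho$, and is empty
otherwise.
\end{proof}

\begin{proposition}\label{smooth}
Let $\G$ be a Diff-algebra, with an $e$-chart at a point $x$ of the reduced
scheme $Z=\Sing\G$. Then $x$ lies on a component of $Z$ of codimension $e$
if and only if $\R=0$ near $\beta(x)$. In this case $Z\to U'$ is \'etale at
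$x$, so $Z$ is smooth and transversal to $E$ there.
\end{proposition}

\begin{proof}
Take $U'$ connected. By Proposition \ref{blow}, 1), applied with
$E=\emptyset$ at general points, $\beta$ is generically unramified on each
component of $Z$. So a component of codimension $e$ dominates $U'$. It maps
into $\Sing\R$, and hence $\R=0$.

Suppose that $\R=0$. As $\G$ is a Diff-algebra, $Z$ is the zero set of its
generators, so an arc $a$ lies in $Z$ exactly when $\G(a)=\infty$. As $K$
is complete, the nested balls $S_\rho(b)$ have exactly one common point.
Thus every arc at $\beta(x)$ lifts to exactly one arc of $Z$ at $x$.

Taking the constant arc, we see that $x$ is isolated in its fiber. Shrink
as in \ref{shrink}, so that $Z\to U'$ is finite. Then all $K$-points of $Z$
over an arc at $\beta(x)$ are arcs at $x$. No hypersurface contains all
arcs at $\beta(x)$, so some component $Z_0$ maps onto $U'$. This map is
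generically \'etale, and counting the lifts of a general arc shows that it
has degree one. Since $U'$ is normal, it is an isomorphism. All arcs of $Z$
at $x$ now lie in $Z_0$, so $Z=Z_0$ near $x$.
\end{proof}

\begin{remark}\label{same}
Our $\R$ agrees with the elimination algebra of \cite{V08} on arcs at
points of $\beta(\Sing\G)$. Indeed, for $e=1$ the restriction of $\G$ to
$X$ is a finite extension of the pull-back of the elimination algebra
\cite[Theorem 4.11]{V07}, so the latter has value $\G(\zeta_l,b)$ at $b$.
In both theories the other cases are obtained by iterating and by taking
transforms. So the orders defined below, and the word ``monomial'', mean
what they mean in \cite{V08}. This remark serves only to match the
terminology.
\end{remark}

\section{On Hironaka's order function and its satellites.}

\begin{definition}
Let $B$ be an admissible ball for $\G$, of radius $\rho$. For
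$\lambda\in\Q$ let $T_\lambda\subset\overline B$ be the Zariski closure of
the image of $\{a\in B:\G(a)\geq\lambda\}$. Set
\[
\ord^{(e)}_\G(B)=\frac1\rho\,\sup\{\lambda:\dim T_\lambda\geq d-e\}.
\]
This depends only on the function of $\G$, and it is at least $1$.
\end{definition}

\begin{theorem}\label{order}
In any $e$-chart, $\ord^{(e)}_\G(B)=\R(\beta B)/\rho$.
\end{theorem}

\begin{proof}
The image $B'=\beta B$ is a ball of radius $\rho$, and $\beta$ induces a
linear projection $p:\overline B\to\overline{B'}=k^{d-e}$. As $B$ is
admissible, (\ref{E}) shows that its fiber over $b\in B'$ is the whole of
$S_\rho(b)$, and that $\R(B')\geq\rho$.

Let $\rho\leq\lambda\leq\R(B')$. For every $b\in B'$, the set
$S_\lambda(b)\subset S_\rho(b)$ is non-empty. So $p(T_\lambda)=k^{d-e}$,
and $\dim T_\lambda\geq d-e$.

Let $\lambda>\R(B')$. Since $\G(z,b)\leq\R(b)$, Lemma \ref{gauss} puts
$p(T_\lambda)$ inside a proper closed subset $D$ of $k^{d-e}$. By the same
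lemma, $\{a\in B:\G(a)>\rho\}$ is the full preimage of a closed set
$C\subset\overline B$, which contains $T_\lambda$. Two points of $C$ with
the same image under $p$ are represented by arcs $(z,b)$ and $(z',b)$. Then
$z,z'\in S_{\rho'}(b)$ for some $\rho'>\rho$, so $v(z-z')>\rho$ and the two
points coincide. Hence $p$ is injective on $T_\lambda$, and
$\dim T_\lambda\leq\dim D<d-e$.
\end{proof}

\begin{parrafo}\label{object}{\bf The first satellite function.}
An \emph{$e$-object} $(V,\G,E,M)$ consists of $V$, $\G$, $E$ and an
effective $\Q$-divisor $M$ supported on $E$. We require that, for some
integer $N$, the set $\Sing\G$ be covered by $e$-charts in which
\[
M=\beta^*M',\qquad\R=(I(NM')\cdot L,\ N),
\]
where $NM'$ is an integral divisor and $L$ is an ideal on $U'$. If $(\G,E)$
has $e$-charts, then $(V,\G,E,0)$ is an $e$-object, because finitely many
charts suffice.

For an admissible ball $B$ of radius $\rho$, and for $x\in\Sing\G$, set
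\[
w(B)=\ord_\G^{(e)}(B)-M(B)/\rho,\qquad w(x)=w(B_x).
\]
No chart enters this definition. By Theorem \ref{order} and Lemma
\ref{gauss}, in a chart we have
\begin{equation}\label{w}
w(B)=\frac{L(\beta B)}{N\rho},\qquad w(x)=\frac{\nu_{\beta(x)}(L)}{N}.
\end{equation}
So $w$ is upper semi-continuous on $\Sing\G$, with values in
$\frac1N\mathbb N\cup\{\infty\}$. It is the function $\text{w-ord}^{(e)}$
of \cite{V08}. We say that $\G$ is \emph{$e$-monomial} if $w=0$, that is,
if $\R=(I(NM'),N)$ near $\beta(\Sing\G)$.

Suppose that $\omega=\max w$ is finite, and blow up a permissible center
$Y\subset\Max w$. Set $M_1=\pi^*M+(\omega-1)H$, which is effective because
$Y'\subset\Sing\R$. By Proposition \ref{blow}, $(V_1,\G_1,E_1,M_1)$ is an
$e$-object with the same $N$. The new ideal is
\begin{equation}\label{weak}
L_1=I(H')^{-N\omega}L\,\calo_{U'_1},
\end{equation}
where $H'$ is the exceptional divisor of $U'_1$. Moreover $w\leq\omega$ on
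$\Sing\G_1$. Indeed, $L$ has order exactly $N\omega$ at each point of $Y'$.
So on each exceptional fiber some element of $L_1$ restricts to the
dehomogenization of a non-zero form of degree $N\omega$.
\end{parrafo}

\begin{proposition}\label{first}
Let $(V,\G,E,M)$ be an $e$-object with $0<\omega=\max w<\infty$. There is a
Diff-algebra $\A$ on $V$, unique up to equivalence, such that
\begin{equation}\label{star}
B\text{ is admissible for }\A\iff
B\text{ is admissible for }\G\text{ and }w(B)\geq\omega .
\end{equation}
In particular $\Sing\A=\{w=\omega\}$. The pair $(\A,\emptyset)$ has
$(e+1)$-charts. Property \textup{(\ref{star})} is preserved by any sequence
of permissible blow-ups with centers in $\{w=\omega\}$.
\end{proposition}

\begin{proof}
In a chart set $\F=\G\odot(\beta^*L,N\omega)$, and on
$V\setminus\Sing\G$ set $\F=\calo_V[W]$. By (\ref{w}), the admissible balls
of $\F$ are those on the right of (\ref{star}), which do not depend on the
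chart. So by Lemma \ref{sat} the algebras $G(\F)$ define a single function
on the arcs of $V$. Let $\A$ be obtained by applying Lemma \ref{glue} to
this function, and then $G$. It satisfies (\ref{star}), and it is unique by
Lemma \ref{sat}.

By (\ref{weak}), the transform of $\F$ on $U_1$ is
$\G_1\odot(\beta_1^*L_1,N\omega)$. So Lemma \ref{giraud} shows that
(\ref{star}) is preserved by each blow-up.

Let $x\in\Sing\A$. Choose the parameters $y$ so that $L$ has order
$N\omega$ on the $y_1$-axis, and let $a=(z,b)$ with $b$ on that axis.
Suppose that $\F(a)\geq\rho$. Then $v(b)=L(b)/N\omega\geq\rho$, so
$0\in S_\rho(b)$. As $z\in S_\rho(b)$ too, $v(z)\geq\rho$. This proves the
last inequality in
\[
v(a)\leq\A(a)\leq\F(a)\leq v(a).
\]
So $(y_2,\dots,y_{d-e}):U\to\mathbb A^{d-e-1}$ is transversal to $\A$ at
$x$, and Proposition \ref{elim} gives a chart.
\end{proof}

\begin{parrafo}{\bf The second satellite function.}
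Suppose that $E=E^-\sqcup E^+$, and let $\A$ be any Rees algebra such that
$(\A,E^+)$ has $(e+1)$-charts. Let $n(x)$ be the number of members of $E^-$
through $x$, and let $m$ be its maximum on $\Sing\A$. Set
\[
\HH=\prod_{F\subset E^-,\ \#F=m}\ \sum_{H\in F}I(H),\qquad
\G^+=G(\A\odot(\HH,1)),
\]
so that $\HH=0$ if $m=0$. After a blow-up, $E^-$ is replaced by its strict
transform, and the exceptional divisor joins $E^+$.
\end{parrafo}

\begin{proposition}\label{second}
$(V,\G^+,E^+,0)$ is an $(e+1)$-object. A sequence of blow-ups permissible
for $(\G^+,E^+)$ is permissible for $(\A,E)$. At each step $n\leq m$ on
$\Sing\A_i$, and
\[
\Sing\G^+_i=\{x\in\Sing\A_i:n(x)=m\}.
\]
\end{proposition}

\begin{proof}
At a point of $\Sing\G^+$, in a chart for $(\A,E^+)$, we have
$v(z)\leq\G^+(z,0)\leq\A(z,0)=v(z)$. So Proposition \ref{elim} gives a
chart for $(\G^+,E^+)$ with the same projection.

The ideal $\HH$ vanishes exactly where $n\geq m$, which gives the formula
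for $i=0$. Near a point $x$ of the first center $Y$, the ideal $\HH$ is the
sum of the ideals of the $m$ members of $E^-$ through $x$, and they all
contain $Y$. To have normal crossings with $E$ means that the equations of
the members through $x$ not containing $Y$ restrict to part of a regular
system of parameters on $Y$. These members belong to $E^+$, so this holds.

The local description also shows that $(\HH,1)$ transforms into the couple
formed in the same way from the strict transform of $E^-$. The function $n$
cannot increase. By Lemma \ref{giraud}, $\G^+_1$ has the same admissible
balls as $\A_1\odot(\HH_1,1)$, and the argument can be repeated.
\end{proof}

\section{The stratifying function and the monomial case.}

Order $\T=(\Q\times\mathbb Z)\cup\{\infty\}$ lexicographically, with
$\infty$ largest, and order its powers lexicographically. A \emph{basic
object} is a triple $(V,\G,E)$ with $\G\neq0$ on every component of $V$.

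\begin{theorem}[\cite{V08,BV}]\label{main}
Let $V$ be smooth of dimension $d$ over a perfect field, and let $\G$ be a
Diff-algebra on $V$. The construction \ref{constr} below gives an upper
semi-continuous function $\gamma_\G:\Sing\G\to\T^d$ such that:

\textup{i)} its level sets are smooth and locally closed;

\textup{ii)} in characteristic zero it is the resolution function of
\cite{V89}.
\end{theorem}

On components of $V$ where $\G=0$ we put
$\gamma_\G=(\infty,\dots,\infty)$. Elsewhere the theorem is the case
$E=\emptyset$, $\gamma_\G=\gamma_0$ of the next result.

\begin{proposition}[\cite{V08}]\label{seq}
A basic object over a perfect field determines, without any choice, a
finite sequence of permissible blow-ups
\[
(V,\G,E)\longleftarrow(V_1,\G_1,E_1)\longleftarrow\cdots
\longleftarrow(V_s,\G_s,E_s)
\]
and upper semi-continuous functions $\gamma_i:\Sing\G_i\to\T^d$ with the
following properties.

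\textup{a)} The level sets of $\gamma_0$ are smooth.

\textup{b)} For $i<s$ the center is $\Max\gamma_i$. For some $e_i>0$, it is
the union of the components of codimension $e_i$ of the singular locus of a
Diff-algebra of codimensional type $e_i$.

\textup{c)} Either $\Sing\G_s=\emptyset$, or $\Max\gamma_s$ is the singular
locus of an $e$-monomial algebra with $e>0$.

\textup{d)} In characteristic zero, $\gamma_i$ agrees with the resolution
function of \cite{V89} as far as the first coordinate in which $w$
vanishes. For $i=0$ there is no such coordinate.
\end{proposition}

\begin{parrafo}\label{constr}{\bf The construction.}
Call an $e$-object \emph{initial} if $M=0$, and either $e>0$ and $\G$ is a
Diff-algebra, or $e=0$ and $(V,\G,E)$ is a basic object. By descending
induction on $e$, we attach to each initial $e$-object a sequence of
transforms, with functions $\gamma_i:\Sing\G_i\to\T^{d-e}$. Suppose that
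the $i$-th term has been constructed.

1) Set $\gamma_i=(\infty,\dots,\infty)$ where $w=\infty$, and
$\gamma_i=((0,0),\infty,\dots,\infty)$ where $w=0$. For $e=d$ we have
$\dim U'=0$, so $w=\infty$ everywhere and nothing more is needed.

2) For each other value $\omega$ of $w$, remove $\{w>\omega\}$ from $V_i$.
If the previous center lay in $\{w=\omega\}$, let $\A$, $E^-$, $E^+$ be the
transforms of those used for $\omega$ at the previous step. Otherwise take
$\A$ from Proposition \ref{first}, with $E^-=E_i$ and $E^+=\emptyset$. In
both cases (\ref{star}) holds and $(\A,E^+)$ has $(e+1)$-charts, by
Propositions \ref{first} and \ref{blow}. Set $t=(w,n)$ on $\{w=\omega\}$.

3) For each value $(\omega,m)$ of $t$, remove also the points where
$t>(\omega,m)$. If the previous center lay in $\{t=(\omega,m)\}$, take the
successor, in its own sequence, of the $(e+1)$-object used at the previous
step. Otherwise take the initial $(e+1)$-object of Proposition
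\ref{second}. By that proposition, the singular locus of this object is
$\{t=(\omega,m)\}$. By induction it carries a function $\gamma^+$. Set
$\gamma_i=(t,\gamma^+)$ there.

4) If $\max w=\infty$, blow up $\Max\gamma_i=\{w=\infty\}$ and keep $M=0$.
Otherwise, stop if $\Sing\G_i=\emptyset$, if $\max w=0$, or if the
$(e+1)$-object belonging to $\max t$ is the last of its sequence. In the
remaining case blow up $\Max\gamma_i$, which is the next center of that
$(e+1)$-object, and transform as in \ref{object}.
\end{parrafo}

\begin{proof}[Proof of Proposition \ref{seq}, \textup{a), b), c)}]
Assume first that $k$ is algebraically closed. We argue by descending
induction on $e$, for all initial $e$-objects.

The function $w$ is upper semi-continuous. So is $n$ on each level set of
$w$, and so is $\gamma^+$ on each level set of $t$. Hence $\gamma_i$ is
upper semi-continuous. On an initial object $w\geq1$. So a level set of
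$\gamma_0$ is either $\{w=\infty\}$, which is smooth by Proposition
\ref{smooth}, or a level set for an initial $(e+1)$-object. This proves a).

If $w$ takes the value $\infty$ on the initial object, then $e>0$, and by
Proposition \ref{smooth} the first center is permissible and satisfies b).
No singular point lies over it, by Proposition \ref{blow}, so $w$ is finite
from then on. Every other center is a center for an $(e+1)$-object. It
satisfies b) by induction, and by Proposition \ref{second} it is
permissible and lies in $\Max t$.

By \ref{object} and Proposition \ref{second}, $\max t$ never increases. It
lies in the well ordered set $\frac1N\mathbb N\times\mathbb N$. It stays
constant only during the sequence of one initial $(e+1)$-object, which is
finite. So the sequence stops. By 4) and induction, at that moment either
the singular locus is empty, or $\Max\gamma_i$ is the singular locus of an
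$e'$-monomial algebra for some $e'\geq e$.

Now take $e=0$. If $e'=0$, then $\G_i$ itself is equivalent to $(I(NM),N)$
near its singular locus. For such a couple there is a classical upper
semi-continuous function $\Gamma$, defined from the coefficients of $M$ and
the order in which the exceptional divisors appeared. Its maximum locus is
a union of components of an intersection of these divisors, and blowing it
up repeatedly empties the singular locus, in any characteristic
\cite{EV,Ma}. In this case we take $\gamma_j=\Gamma$ for $j\geq i$. (The
countable ordered set of possible values of $\Gamma$ is embedded, once and
for all, in $\Q$ and hence in $\T^d$.) For these centers $Y$, the algebra
$(I(Y),1)$ gives b). This proves c).

The auxiliary algebras are unique up to equivalence, and only their
functions on arcs are used. So no choice affects the result. If $k$ is
merely perfect, perform the construction over $\overline k$. The Galois
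group acts on the schemes and on $K$, and preserves all the functions. It
therefore preserves the centers, and the integrally closed ideals of Lemma
\ref{glue}. So everything descends to $k$.
\end{proof}

\begin{parrafo}\label{zero}{\bf The function in characteristic zero.}
We recall the recursion of \cite{V89}, in the form given in \cite{EV} (see
also \cite{Ma}). At level $e$ one has, locally, a smooth subscheme
$Z\subset V$ of codimension $e$, transversal to $E$, and a couple $(J,N)$
on $Z$. Write $J$ as a monomial in the exceptional divisors created since
this couple was introduced, times an ideal $L$ divisible by none of them.
The coordinate of level $e$ is $t=(\nu(L)/N,\,n)$, with $E^\pm$ as in
\ref{constr}.

When a value $(\omega,m)$ with $\omega>0$ is first treated, one works where
it is the maximum and takes a couple $(P,c)$ equivalent to
\[
(J,N)\odot(L,N\omega)\odot(\HH,1).
\]
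(Often $(J,N)$ is omitted if $\omega\geq1$, and replaced by the monomial
with weight $N(1-\omega)$ if $\omega<1$. This does not change the
admissible balls, since $L(B)\leq N\omega\rho$ at singular points.) One
then chooses a smooth hypersurface $Z^+=\{y_1=0\}$ of $Z$, transversal to
$E^+$, with $y_1W\in G(P,c)$. Level $e+1$ consists of $Z^+$, $E^+$ and the
coefficient couple
\[
\Bigl(\,\sum_{j<c}\bigl(\mathrm{Diff}^j(P)\bigr)^{c!/(c-j)}\big|_{Z^+},\
c!\Bigr),
\]
which is equivalent to $G(P,c)|_{Z^+}$. Where this couple is zero, the
remaining coordinates are $\infty$.
\end{parrafo}

\begin{proof}[Proof of Proposition \ref{seq}, \textup{d)}]
We show that at each level and each step, \'etale locally at singular
points, there are equations $z$ of $Z$ and a retraction $\beta$ onto $Z$
such that $E$ is pulled back from $Z$ and our algebra satisfies
\begin{equation}\label{mc}
\G(z,b)=\min\{v(z),\,J(b)/N\}.
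\end{equation}
This makes $\beta$ a chart with $\R=(J,N)$. By (\ref{w}) and (\ref{weak})
the two definitions of $t$ then agree, which is what we need.

At level $0$ the formula is trivial. It is preserved by blow-ups, since by
(\ref{transf}) all three terms drop by the value of the exceptional
divisor. Consider the passage to level $e+1$. By (\ref{star}) and
(\ref{w}), a ball $B$ of radius $\rho$ is admissible for $\G^+$ exactly
when $v(z)\geq\rho$ on $B$ and $\beta B$ is admissible for $(P,c)$. Put
$\mathcal P=G(P,c)$. Lemma \ref{sat} gives
\[
\G^+(z,b)=\min\{v(z),\,\mathcal P(b)\}.
\]
Complete $y_1$ to parameters $(y_1,y')$ of $Z$, where $y'$ includes
equations of the members of $E^+$ through the point, and write
$b=(b_1,b')$. We have $\mathcal P(b)\leq v(b_1)$, and
$\{\mathcal P\geq\rho\}$ is a union of balls of radius $\rho$. Therefore
\[
\mathcal P(b_1,b')=\min\{v(b_1),\,\mathcal P(0,b')\}.
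\]
The last two formulas give (\ref{mc}) at level $e+1$, with equations
$(z,y_1)$ and the retraction defined by $y'$.
\end{proof}

\begin{remark}
Two conventions differ from the wording of \cite{V08}.

1) There the object of the next level starts with no hypersurfaces. We keep
$E^+$, as in characteristic zero, because this is what gives the centers
normal crossings with all of $E$. At the first step $E^+$ is empty, so
$\gamma_\G$ is not affected.

2) We assume $k$ perfect, as in \cite{BV}, and this is necessary. If $k$
has characteristic $p$ and $c\notin k^p$, the singular locus of the
Diff-algebra $k[u][(u^p-c)W]$ is a single point which is not smooth over
$k$. For arbitrary $k$ one can apply Theorem \ref{main} over the perfect
closure. This leaves the topological space unchanged, and gives strata that
are smooth over that field.
\end{remark}

\end{document}
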